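# The Brauer class of the enveloping algebra of a reductive Lie algebra in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be the Lie algebra of a connected reductive group in odd characteristic $p$, with no component of type $G_2$ if $p=3$. We determine the division ring of fractions of $U(\mathfrak g)$ as an algebra over its centre. When $\mathfrak g$ has a nondegenerate invariant form, the centre is the function field of $\mathfrak g$, and the Brauer class is that of a polynomial $1$-form whose differential is $\omega_x(u,v)=(u,(\operatorname{ad}x)^{p-2}v)$. This solves, in all types, a problem raised by Premet and Tange. It follows that $U(\mathfrak g)$ has the same division ring of fractions as an Azumaya algebra over a polynomial ring.

## 1. Introduction

Throughout, $K$ is an algebraically closed field of characteristic $p>2$, and $\mathfrak g$ is the Lie algebra of a connected reductive $K$-group $G$, defined and split over $\mathbb F_p$. Put $n=\dim\mathfrak g$ and let $\nu$ be the number of positive roots. Write $Z$ for the centre of $U=U(\mathfrak g)$ and $\mathcal Q$ for its field of fractions. Then $\mathcal D=\mathcal D(\mathfrak g)=\mathcal Q\otimes_ZU$ is a central division algebra over $\mathcal Q$ [Z], of degree $p^\nu$. It is determined up to isomorphism by its class $[\mathcal D]\in\operatorname{Br}(\mathcal Q)$. Premet and Tange [PT] took up Alev's question on the rationality of $\mathcal Q$ as a first step towards the following.

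**Problem.** *Describe $\mathcal D$ and its class in the Brauer group of $\mathcal Q$.*

That first step is now well understood. Rationality was proved in [PT] for $\mathfrak{gl}_m$ and for $\mathfrak{sl}_m$ with $p\nmid m$. Tange [T] then identified $\mathcal Q$ with $K(\mathfrak g^*)$ under the standard hypotheses.

As for $\mathcal D$, the Gelfand–Kirillov conjecture suggests a Weyl skew field, and Bois [B] confirmed this for the algebras treated in [PT]. However, Premet [P] showed that for $p\gg0$, outside types $A$, $C$ and $G_2$, Weyl pairs together with $U^G$ cannot generate $\mathcal D$. In characteristic zero, Gavrish [G] has shown that the conjecture holds only in type $A$.

What is known in all types is that $\mathcal D$ becomes a Weyl skew field after a Galois extension of its centre, whose group is the Weyl group; see [GK], [BMR]. The description of quantisations by $1$-forms in [OV], [BV] also applies to this extension. We know of no earlier formula, valid in all types, for the class over $\mathcal Q$ itself.

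To state ours, let $R$ be a commutative $K$-algebra and $a,b\in R$. Then
$$A(a,b)=R\langle u,v\rangle/(vu-uv-1,\ u^p-a,\ v^p-b)$$
is an Azumaya algebra of degree $p$. For a $1$-form $\beta=\sum b_i\,da_i$, let $[\beta]$ denote the Brauer class of $\bigotimes A(a_i,b_i)$. We grade polynomial forms on a vector space so that a linear function $x_i$ and its differential $dx_i$ both have degree $1$.

Consider the following hypothesis.

**(H)** *$\mathfrak g$ has a nondegenerate $G$-invariant symmetric bilinear form $(\ ,\ )$ defined over $\mathbb F_p$.*

Under (H) we define a polynomial $2$-form of degree $p$ on $\mathfrak g$ by
$$\omega_x(u,v)=\big(u,(\operatorname{ad}x)^{p-2}v\big)\qquad(x,u,v\in\mathfrak g).$$

**Theorem.** *Assume (H).*

1. *There is a natural birational morphism $\mathfrak g\to\operatorname{Specm}Z$ under which $y^p-y^{[p]}$, for $y\in\mathfrak g(\mathbb F_p)$, becomes the function $x\mapsto(x^{[p]}-x,\,y)$. Use it to identify $\mathcal Q$ with $K(\mathfrak g)$.*
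2. *There are polynomial $1$-forms $\beta$ of degree $p$ with $d\beta=\omega$, and each of them satisfies*
$$[\mathcal D]=[\beta].$$
3. *$\mathcal D$ is the ring of fractions of an Azumaya algebra over the polynomial ring $K[\mathfrak g]$.*

Part 1 is essentially Tange's theorem, which we reprove because we need it in bad characteristic too. Part 2 is the main result. It allows $p$ to be bad or to divide the order of the Weyl group. For instance, it covers $E_8$ in every odd characteristic.

In 4.4 we remove (H). Parts 2 and 3 hold on $\mathfrak g^*$ for every connected reductive group, except that we exclude components of type $G_2$ when $p=3$. This includes $\mathfrak{sl}_m$ and $\mathfrak{pgl}_m$ with $p\mid m$.

The formula yields generators and relations for a matrix algebra over $\mathcal D$. It shows that $[\mathcal D]$ is homogeneous under dilations, although $U$ is only filtered. It also shows that homomorphisms of groups multiply the class by their Dynkin index; see 4.6. The formula does not decide when $\mathcal D$ is abstractly a Weyl skew field, and we make no claim about that question.

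The proof has three steps. Over the Galois cover, $[\mathcal D]$ is given by a form of Kirillov–Kostant type, which is not homogeneous and does not descend. The Cartier operator lets us replace it by the pull-back of $\beta$. A residue computation then shows that nothing is lost in passing to the cover.

## 2. Preliminaries

**2.1.** We recall some facts on $1$-forms and Brauer classes; see [GS, §9.2] and [OV, §4.2]. The Brauer group of a smooth irreducible $K$-variety embeds in that of its function field.

The Cartier operator $C$ acts on closed $1$-forms. It is additive, commutes with pull-back and kills exact forms. It satisfies $C(f^p\gamma)=fC(\gamma)$ and $C(f^{p-1}df)=df$.

The map $\beta\mapsto[\beta]$ is well defined, additive and compatible with pull-back, and
$$[\gamma]=[C\gamma]\quad\text{for closed }\gamma.\tag{1}$$
On a polynomial ring its kernel consists of the forms $\gamma-C\gamma$ with $\gamma$ closed.

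**2.2.** Until 3.2 we do not assume (H). Fix a split maximal torus $T$ of dimension $l$, with Lie algebra $\mathfrak t$ and Weyl group $W$, and fix a positive system of roots. Let $N^\pm$ be the corresponding unipotent subgroups, with Lie algebras $\mathfrak n^\pm$, and put $\mathfrak b=\mathfrak t\oplus\mathfrak n^+$.

Choose root vectors $e_\alpha\in\mathfrak g(\mathbb F_p)$ such that $[e_\alpha,e_{-\alpha}]=h_\alpha$, the differential of the coroot. Since $p$ is odd, $d\alpha(h_\alpha)=2\ne0$, and $W$ acts faithfully on $\mathfrak t$ by Minkowski's lemma. Let $\rho\in\mathfrak t^*(\mathbb F_p)$ be half the sum of the differentials of the positive roots. We embed $\mathfrak t^*$ in $\mathfrak g^*$ by extending by zero on $\mathfrak n^\pm$.

Let $\mathrm{Fr}$ denote the Frobenius endomorphism of $G$ or of $\mathfrak t^*$, and put $\wp(\lambda)=\mathrm{Fr}(\lambda)-\lambda$. Set
$$\mathfrak t^*_{\rm reg}=\{\lambda\mid\lambda(h_\alpha)\ne0\ \text{for all }\alpha\},\qquad \mathfrak t^*_\circ=\wp^{-1}(\mathfrak t^*_{\rm reg})=\{\lambda\mid\lambda(h_\alpha)\notin\mathbb F_p\ \text{for all }\alpha\}.$$

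If $\lambda\in\mathfrak t^*_{\rm reg}$, then its stabiliser in $\mathfrak g$ is $\mathfrak t$, and $\mathfrak g\cdot\lambda$ is the annihilator of $\mathfrak t$. Moreover $N_G(\mathfrak t)=N_G(T)$. Hence
$$\pi\colon X=G/T\times\mathfrak t^*_{\rm reg}\to\mathfrak g^*,\qquad(gT,\lambda)\mapsto g\lambda,$$
is an étale Galois covering, with group $W$, of an open subset $\mathfrak g^*_{\rm rs}$. Put $\mathcal O=\pi(G/T\times\mathfrak t^*_\circ)$. The rule
$$\Phi(g\lambda)=g\,\wp(\lambda)$$
defines a finite étale morphism $\Phi\colon\mathcal O\to\mathfrak g^*_{\rm rs}$ of degree $p^l$.

Let $\eta\colon S(\mathfrak g)\to Z_p$ be the $K$-algebra isomorphism onto the $p$-centre with $\eta(y)=y^p-y^{[p]}$ for $y\in\mathfrak g(\mathbb F_p)$. It identifies $\operatorname{Specm}Z_p$ with $\mathfrak g^*$, and $g\cdot\eta(y)=\eta(\mathrm{Fr}(g)y)$. Write $U_\chi$ for the fibre of $U$ over $\chi\in\mathfrak g^*$. It has dimension $p^n$.

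**2.3.** Let $\lambda\in\mathfrak t^*_\circ$ and $\chi=\wp(\lambda)$. Given any positive system, with Borel subalgebra $\mathfrak b'$ and half sum $\rho'$, form the baby Verma module
$$M(\lambda)=U_\chi\otimes_{U_\chi(\mathfrak b')}K_{\lambda-\rho'}.$$
It has dimension $p^\nu$. The next lemma is well known under the usual hypotheses; see [FP].

**Lemma 1.** *The module $M(\lambda)$ is simple and, up to isomorphism, independent of the positive system. The modules $M(\lambda+\mu)$ with $\mu\in\mathfrak t^*(\mathbb F_p)$ are pairwise non-isomorphic, and $U_\chi$ is a product of $p^l$ matrix algebras of size $p^\nu$.*

*Proof.* Let $v$ be the standard generator and let $\alpha$ be simple for the given system. The vector $e_{-\alpha}^{p-1}v$ is a highest weight vector, of weight $\lambda-(\rho'-\alpha)$, for the system obtained by applying $s_\alpha$. It generates the module, because
$$e_\alpha e_{-\alpha}^kv=k(\lambda(h_\alpha)-k)\,e_{-\alpha}^{k-1}v$$
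and the coefficient is nonzero for $0<k<p$. This proves independence of the positive system.

The module is free of rank one over the restricted enveloping algebra of $\mathfrak n^-$, which is a local Frobenius algebra. So its $\mathfrak n^-$-invariants form a line, and this line lies in every nonzero submodule. The line contains the generator attached to the negative roots, so $M(\lambda)$ is simple. Its weight is $\lambda+\rho$, so the isomorphism class of $M(\lambda)$ determines $\lambda$. The last assertion follows from $p^l(p^\nu)^2=p^n$. ∎

**2.4.** For $g\in G$, let ${}^gM(\lambda)$ be the twist of $M(\lambda)$ in which $y\in\mathfrak g$ acts as $g^{-1}y$. It is a module for $U_\chi$ with $\chi=\mathrm{Fr}(g)\wp(\lambda)$. If $g\in N_G(T)$ represents $w$, then ${}^gM(\lambda)\cong M(w\lambda)$ by Lemma 1. Therefore
$$V(\mathrm{Fr}(g)\lambda)={}^gM(\lambda)$$
defines a bijection $z\mapsto V(z)$ from $\mathcal O$ onto the set of simple modules lying over $\mathfrak g^*_{\rm rs}$. The module $V(z)$ lies over $\Phi(z)$.

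Let $\mathcal Z_{\rm rs}$ be the preimage of $\mathfrak g^*_{\rm rs}$ in $\operatorname{Specm}Z$.

**Proposition 1** (cf. [T, Theorem 1]). *The algebra $U$ is Azumaya of degree $p^\nu$ over $\mathcal Z_{\rm rs}$. Sending $z$ to the central character of $V(z)$ is an isomorphism $\mathcal O\to\mathcal Z_{\rm rs}$ over $\mathfrak g^*_{\rm rs}$.*

*Proof.* Over $\mathfrak g^*_{\rm rs}$ the algebra $U$ is free with semisimple fibres, hence separable. So it is Azumaya over its centre, $\mathcal Z_{\rm rs}\to\mathfrak g^*_{\rm rs}$ is finite étale, and our map is bijective.

Its graph is the image of a morphism $G\times\mathfrak t^*_\circ\to\mathcal O\times_{\mathfrak g^*_{\rm rs}}\mathcal Z_{\rm rs}$. Thus the graph is a dense constructible subset of a connected component $\Gamma$ of this fibre product. Both projections of $\Gamma$ are finite étale and generically injective, so both are isomorphisms. ∎

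From now on $\mathcal Q=K(\mathfrak g^*)$, and $\mathcal A$ denotes the Azumaya algebra on $\mathcal O$ defined by $U$.

Under (H) we identify $\mathfrak g^*$ with $\mathfrak g$. On $\mathfrak t$ the Frobenius endomorphism is the $p$-th power map, so $\Phi(x)=x^{[p]}-x$. Thus $Z_p\subseteq K[\mathfrak g]$. Since $Z$ is integral over $Z_p$ and $K[\mathfrak g]$ is normal, $Z\subseteq K[\mathfrak g]$. This proves part 1 of the Theorem.

**2.5.** We shall use two facts about ramification.

First, let $v$ be a discrete valuation of a field $F$. Suppose that $\delta\in\operatorname{Br}(F)$ is split by a finite unramified Galois extension of the completion, with group $\Gamma$. Here "unramified" includes separability of the residue extension. Then $\delta$ has a residue in $\operatorname{Hom}(\Gamma,\mathbb Q/\mathbb Z)$, additive in $\delta$. If this residue vanishes, then $\delta$ comes from the Brauer group of the valuation ring [CS, §§1.4, 3.6].

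Second, suppose that a class in the Brauer group of $K(\mathbb P^n)$ comes from the local ring of every prime divisor. By purity [Č] it lies in $\operatorname{Br}(\mathbb P^n)$, which is zero.

## 3. Differential forms on the Lie algebra

**3.1.** Let $E$ be the Euler vector field on a vector space with coordinates $x_1,\dots,x_n$, and let $\iota$ denote contraction.

**Lemma 2.** *Let $\omega$ be a closed polynomial $2$-form of degree $p$.*

1. *It has a primitive $\beta$ of degree $p$. If $\iota_E\omega=0$, we can arrange that $\iota_E\beta=0$.*
2. *A closed polynomial $1$-form $\gamma$ of degree $p$ has $[\gamma]=0$, and it is exact if $\iota_E\gamma=0$.*
3. *The class $[\beta]$ depends only on $\omega$, and it vanishes if and only if $\omega=0$.*

*Proof.* Decompose forms by their multidegree $m=(m_1,\dots,m_n)$, where $\sum m_i=p$. Unless some $m_i$ equals $p$, choose $i$ with $0<m_i<p$ and put $k_m=m_i^{-1}\iota_{x_i\partial_i}$. By Cartan's formula, $dk_m+k_md$ is the identity in multidegree $m$.

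A $2$-form has no component with some $m_i=p$. So
$$\beta=\sum_mk_m\,\omega_m\tag{2}$$
is a primitive of $\omega$. As $\iota_E$ preserves multidegrees and anticommutes with $k_m$, part 1 follows.

In the same way $\gamma=df+\sum c_i^px_i^{p-1}dx_i$, with $f$ of degree $p$ and $c_i\in K$. Then $\iota_E\gamma=\sum c_i^px_i^p$, and $C\gamma=\sum c_i\,dx_i$ is exact. By (1) this gives part 2, and it also shows that $[\beta]$ depends only on $\omega$.

Finally, suppose that $[\beta]=0$. Write $\beta=\gamma'-C\gamma'$ with $\gamma'$ closed, and let $\gamma'_j$ be the component of degree $j$. Then $\gamma'_{p^k}=C\gamma'_{p^{k+1}}$ for $k\ge2$. Descending induction gives $\gamma'_{p^2}=0$, so $\beta=\gamma'_p$ is closed. ∎

**3.2.** For the rest of this section assume (H). Let $\omega$ be the form defined in the Introduction. It is alternating, because $\operatorname{ad}x$ is skew-adjoint and $p-2$ is odd. It is $G$-invariant, and $\iota_E\omega=0$.

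Let $\Theta=g^{-1}dg$ be the Maurer–Cartan form of $G$. We also write $\pi$ for the map $G\times\mathfrak t\to\mathfrak g$, $(g,\lambda)\mapsto g\lambda$.

**Lemma 3.** *We have $\pi^*\omega=-d(\lambda^{[p]},\Theta)$. In particular, $\omega$ is closed.*

*Proof.* If $x=g\lambda$, then $dx=g\,(d\lambda-[\lambda,\Theta])$. The operator $(\operatorname{ad}\lambda)^{p-2}$ kills $\mathfrak t$ and its image is orthogonal to $\mathfrak t$, so the term $d\lambda$ contributes nothing. Take two tangent vectors on which $\Theta$ has the values $\xi$ and $\xi'$. The value of $\pi^*\omega$ on them is
$$\big((\operatorname{ad}\lambda)\xi,(\operatorname{ad}\lambda)^{p-1}\xi'\big)=-\big(\xi,[\lambda^{[p]},\xi']\big)=\big(\lambda^{[p]},[\xi,\xi']\big).$$

The coordinates of $\lambda^{[p]}$ are $p$-th powers, so their differentials vanish. The Maurer–Cartan equation now gives the formula. Since $\pi$ is dominant and separable, $d\omega=0$. ∎

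**3.3.** By Lemma 2 we may fix a primitive $\beta$ of $\omega$ of degree $p$ with $\iota_E\beta=0$. By Lemma 3 the form
$$\gamma=\pi^*\beta+(\lambda^{[p]},\Theta)$$
on $G\times\mathfrak t$ is closed. The next computation is the key to the formula.

**Proposition 2.** *We have $C\gamma=(\lambda,\Theta)$. Consequently*
$$\pi^*[\beta]=-\big[(\lambda^{[p]}-\lambda,\Theta)\big]\quad\text{in }\operatorname{Br}(G\times\mathfrak t).$$

*Proof.* For $g\in G$ the form $g^*\beta-\beta$ is closed of degree $p$ and is killed by $\iota_E$. So it is exact by Lemma 2. Hence left translations change $\gamma$ by exact forms, and $C\gamma$ is left invariant. Also $\gamma$, and therefore $C\gamma$, is invariant under right translation by $T$.

It follows that $\epsilon=C\gamma-(\lambda,\Theta)$ is determined by its values at the points $(1,\lambda)$. Each of these is an $\operatorname{Ad}T$-invariant linear form on the tangent space $\mathfrak g\oplus\mathfrak t$, so it vanishes on the root spaces. It is therefore enough to show that $\epsilon$ restricts to zero on $T\times\mathfrak t$.

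There $\pi$ is the projection to $\mathfrak t$. Since $\omega|_{\mathfrak t}=0$, Lemma 2 shows that $\beta|_{\mathfrak t}$ is exact. Choose a basis $t_1,\dots,t_l$ of the character group of $T$, let $h_1,\dots,h_l$ be the dual basis of $\mathfrak t(\mathbb F_p)$, and put $\lambda_j=(\lambda,h_j)$. On $T\times\mathfrak t$ we obtain
$$C\gamma=C\Big(\sum_j\lambda_j^p\,\frac{dt_j}{t_j}\Big)=\sum_j\lambda_j\,\frac{dt_j}{t_j}=(\lambda,\Theta).$$
Thus $\epsilon=0$. The second assertion follows from (1). ∎

## 4. Proof of the main theorems

**4.1.** We first compute $[\mathcal D]$ on the cover. This step does not need (H). It makes explicit the realisation of $U$ by differential operators used in [GK] and [BMR].

Put $S=N^-\times N^+\times\mathfrak t^*_\circ$. Regard it as a subvariety of $G\times\mathfrak t^*$ via $(a,b,\lambda)\mapsto(ab,\lambda)$. It maps isomorphically onto an open subset of $X$.

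**Proposition 3.** *In $\operatorname{Br}(S)$ we have $\pi^*[\mathcal A]=-[\langle\wp(\lambda),\Theta\rangle]$.*

*Proof.* 1. The action of $G$ on functions on $G/N^+$ gives a restricted homomorphism $\tau$ from $\mathfrak g$ to the vector fields on the open subset $N^-T$.

Choose coordinates $u_1,\dots,u_\nu$ on $N^-$, defined over $\mathbb F_p$ and vanishing at $1$. With $t_j,h_j$ as in 3.3, put $\partial_i=\partial/\partial u_i$ and $H_j=t_j\,\partial/\partial t_j$. Since $\tau(y)$ commutes with the right action of $T$,
$$\tau(y)=\sum_if_i(u)\partial_i+\sum_jg_j(u)H_j.$$
The coefficients of $f_i$ and $g_j$ lie in $\mathbb F_p$ when $y\in\mathfrak g(\mathbb F_p)$.

So $\tau$ extends to a homomorphism $U\to\mathcal W$, where $\mathcal W$ is the Weyl algebra on the $u_i,\partial_i$ over $K[H_1,\dots,H_l]$. The algebra $\mathcal W$ is Azumaya over its centre $K[a_i,y_i,H_j]$, where $a_i=u_i^p$ and $y_i=\partial_i^p$. Its class is $[\sum y_i\,da_i]$.

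For vector fields $\xi$, the map $\xi\mapsto\xi^p-\xi^{[p]}$ into crystalline differential operators is $p$-linear over functions [BMR, §1.3]. Hence
$$\tau(\eta(y))=\sum_if_i(a)\,y_i+\sum_jg_j(a)\,(H_j^p-H_j).\tag{3}$$

2. View $(a_i)$ as a point $a\in N^-$, and define $\lambda\in\mathfrak t^*$ by $(\lambda+\rho)(h_j)=-H_j$. The right side of (3) is the value on $\tau(y)$ of the covector
$$\kappa=\sum y_i\,du_i+\sum(H_j^p-H_j)\,dt_j/t_j$$
at the point $a\in N^-T$.

Left translation identifies the tangent space at $a$ with $\mathfrak g/\mathfrak n^+$, and it takes $\tau(y)$ to $-a^{-1}y$. Let $\zeta\in(\mathfrak n^+)^\perp$ correspond to $-\kappa$. Then the induced point of $\operatorname{Specm}Z_p=\mathfrak g^*$ is $a\zeta$, and
$$\zeta|_{\mathfrak t}=\wp(\lambda),\qquad\sum y_i\,da_i=-\langle\zeta,a^{-1}da\rangle.$$

For $\mu\in\mathfrak t^*_{\rm reg}$ the orbit map $N^+\to\mu+\mathfrak b^\perp$ is an isomorphism, and this holds in families. Indeed, in root coordinates ordered by height it is triangular, with diagonal entries $\pm\mu(h_\alpha)$. So for $\lambda\in\mathfrak t^*_\circ$ we can write $\zeta=b\,\wp(\lambda)$ with a unique $b\in N^+$.

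This identifies $S$ with an open subset of the spectrum of the centre of $\mathcal W$. The map $S\to\operatorname{Specm}Z_p$ is $\Phi\circ\pi$. Since $\wp(\lambda)$ vanishes on $\mathfrak n^+$,
$$\sum y_i\,da_i=-\langle\wp(\lambda),(ab)^{-1}d(ab)\rangle.\tag{4}$$

3. At a point of $S$ the simple $\mathcal W$-module has dimension $p^\nu$, so it is a simple $U$-module by Lemma 1. Thus $U$ maps onto every fibre of $\mathcal W|_S$, and $Z$ maps into the centre. We obtain a morphism $\psi\colon S\to\mathcal Z_{\rm rs}=\mathcal O$ with $\psi^*\mathcal A\cong\mathcal W|_S$ and $\Phi\circ\psi=\Phi\circ\pi$.

At the point $(1,1,\lambda)$ the simple module is $K[u]/(u_1^p,\dots,u_\nu^p)$. The vector $1$ is killed by $\mathfrak n^-$, and $h_j$ acts on it as $-H_j$, so it has weight $\lambda+\rho$. By Lemma 1 the module is $M(\lambda)$. So $\psi$ and $\pi$ agree at this point. Since $\Phi$ is étale and $S$ is connected, $\psi=\pi$. Now (4) completes the proof. ∎

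**4.2.** When $p$ divides $|W|$, a class of $p$-power order may be killed by the cover. We control this with the following lemma.

**Lemma 4.** *Assume (H). Let $\alpha$ be a root, let $i\in\mathbb F_p$, and put $L=\{\lambda\in\mathfrak t\mid(\lambda,h_\alpha)=i\}$. The stabiliser of $L$ in $W$ is generated by reflections, and the subgroup fixing $L$ pointwise has order at most $2$.*

*Proof.* Invariance and nondegeneracy of the form show that $(h_\alpha,\cdot)$ is a nonzero multiple of $d\alpha$ on $\mathfrak t$. In particular $(h_\alpha,h_\alpha)\ne0$.

We claim that $h_\alpha$ and $h_{\alpha'}$ are linearly independent for $\alpha'\ne\pm\alpha$. If not, then $d\alpha$ and $d\alpha'$ are proportional too, and $p$ divides $4-\langle\alpha,\alpha'^\vee\rangle\langle\alpha',\alpha^\vee\rangle$. This forces $p=3$. After changing the sign of $\alpha'$ if necessary, both Cartan integers are $-1$. It follows that $h_{\alpha'}=h_\alpha$ and $d\alpha'=d\alpha$. So $\alpha-\alpha'$ is divisible by $3$ in the character lattice, and $\alpha^\vee-\alpha'^\vee$ is divisible by $3$ in the cocharacter lattice. But their pairing is $6$, which is not divisible by $9$. This proves the claim.

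Let $W_\alpha$ be the stabiliser of the root $\alpha$, which is generated by reflections. By the claim, the stabiliser of $L$ is $W_\alpha$ if $i\ne0$, and $\langle s_\alpha\rangle\times W_\alpha$ if $i=0$. Since $L$ and $h_\alpha$ span $\mathfrak t$, no nontrivial element of $W_\alpha$ fixes $L$ pointwise. The lemma follows. ∎

**4.3.** We now prove part 2 of the Theorem. By Lemma 2 the choice of $\beta$ is immaterial.

**Theorem 1.** *If (H) holds, then $[\mathcal D]=[\beta]$ in $\operatorname{Br}(K(\mathfrak g))$.*

*Proof.* 1. Put $\delta=[\mathcal D]-[\beta]$. This class has $p$-power order and lies in $\operatorname{Br}(\mathcal O)$. By Propositions 2 and 3 it is split by $K(X)$.

Let $v$ be the valuation of a prime divisor $Y$ of the projective closure $\mathbb P^n$ of $\mathfrak g$. By 2.5 it suffices to show that $\delta$ comes from the valuation ring of $v$. This is clear if $Y$ meets $\mathcal O$.

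Suppose that $Y$ does not meet $\mathcal O$. Extend $v$ to a valuation $w$ of $K(X)$, with decomposition group $\Gamma\subseteq W$ and inertia group $I$. We shall prove that
$$|I|\le2\quad\text{and}\quad\Gamma\text{ is generated by reflections.}\tag{5}$$

Granting this, the odd order of $\delta$ shows that it is already split by the inertia field over the completion. That field is an unramified extension with group $\Gamma/I$. The residue of $\delta$ is then a character of odd order of a group generated by involutions. So it is trivial, as required.

2. Let $Y$ be the hyperplane at infinity. Let $F_0\subset K(\mathfrak g)$ and $F_1\subset K(X)$ be the subfields of functions invariant under dilations, and let $s$ be a nonzero linear function on $\mathfrak g$. Then $K(\mathfrak g)=F_0(s)$ and $K(X)=F_1(s)$, and $F_1/F_0$ is Galois with group $W$. The valuation $v$ is trivial on $F_0$ and has $v(s)=-1$. So $\Gamma=W$ and $I=1$.

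3. Let $Y$ be a divisor in $\mathfrak g$. Put $B=TN^+$ and $\widetilde{\mathfrak g}=G\times^B\mathfrak b$. The map $\widetilde{\mathfrak g}\to\mathfrak g$ is proper. The map $\widetilde{\mathfrak g}\to\mathfrak t$ is smooth with irreducible fibres, and the preimage of $\mathfrak t_{\rm reg}$ is $X$.

The centre of $w$ on $\widetilde{\mathfrak g}$ dominates $Y$. It is therefore a prime divisor, and $w$ is its valuation. This divisor does not meet the preimage of $\mathfrak t_\circ$, so it is the full preimage of a hyperplane $L$ as in Lemma 4.

The same reasoning applies to every extension of $v$. Hence $w$ is the only extension of $v$ whose restriction to $K(\mathfrak t)$ is the valuation of $L$. Since the inclusion $K(\mathfrak t)\subset K(X)$ is $W$-equivariant, $\Gamma$ is the stabiliser of $L$. The group $I$ acts trivially on the residue field of $w$, so it fixes $L$ pointwise. Lemma 4 now gives (5). ∎

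**4.4.** Let $G$ be any connected reductive group, with no component of type $G_2$ if $p=3$. Let $G'$ be the simply connected cover of its derived group, and put $\mathfrak g'=\operatorname{Lie}G'$.

There is a group $\widehat G$ which satisfies (H) and has derived group $G'$. To construct it, replace each factor $\mathrm{SL}_m$ of $G'$ by $\mathrm{GL}_m$. If $p=3$, also replace each factor of type $E_6$ by the corresponding Levi subgroup of the simply connected group of type $E_7$. On the remaining factors the normalised Killing form is nondegenerate. Indeed, outside type $A$ its discriminant is a power of $2$, except for a power of $3$ in types $E_6$ and $G_2$.

Put $\widehat{\mathfrak g}=\operatorname{Lie}\widehat G$. We have linear restriction maps
$$\mathfrak g^*\xrightarrow{\ r\ }\mathfrak g'^*\xleftarrow{\ \widehat r\ }\widehat{\mathfrak g}^*=\widehat{\mathfrak g}.$$
The map $\widehat r$ is surjective. Its kernel is orthogonal to $[\widehat{\mathfrak g},\widehat{\mathfrak g}]$, hence central.

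The form $\omega$ of $\widehat{\mathfrak g}$ is invariant under translation by central elements, and contraction with them kills it. So it equals $\widehat r^{\,*}\omega'$ for a closed $2$-form $\omega'$ of degree $p$ on $\mathfrak g'^*$. Choose a primitive $\beta'$ of $\omega'$ of degree $p$, and put $\beta=r^*\beta'$.

**Theorem 2.** *With this notation, $[\mathcal D]=[\beta]$ in $\operatorname{Br}(K(\mathfrak g^*))$.*

*Proof.* Use primes for the objects attached to $G'$. The map $G'\to G$ is an isomorphism on root subgroups, and its image together with $T$ generates $G$. Hence $r(\mathcal O)\subseteq\mathcal O'$, and the restriction of $V(z)$ to $\mathfrak g'$ is $V'(r(z))$.

It follows that $U(\mathfrak g')$ maps onto every fibre of $\mathcal A$, and that its centre acts through $r$. Thus $\mathcal A\cong r^*\mathcal A'$ on $\mathcal O$.

The same holds for $\widehat G$. So Theorem 1 shows that $\widehat r^{\,*}([\mathcal A']-[\beta'])=0$. A purely transcendental field extension induces an injection on Brauer groups. Therefore $[\mathcal A']=[\beta']$ in $\operatorname{Br}(K(\mathfrak g'^*))$, and hence in $\operatorname{Br}(\mathcal O')$. Pulling back by $r$ gives the result. ∎

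**4.5.** The next result contains part 3 of the Theorem. We deduce it from Theorem 2 by Serre's general position argument.

**Theorem 3.** *Let $G$ be as in 4.4. Then $\mathcal D$ is the ring of fractions of an Azumaya algebra over $K[\mathfrak g^*]$.*

*Proof.* We need an Azumaya algebra of degree $p^\nu$ in the class $[\beta]$. By pulling back along $r$ we reduce to $G=G'$. Then $n\le3\nu\le p^\nu$.

Put $R=K[\mathfrak g^*]$, write $\beta=\sum b_i\,dx_i$ in linear coordinates, and put $A=\bigotimes_iA(x_i,b_i)$. Define the reduced rank of an $A$-module to be its rank over $R$ divided by $p^n$. By Theorem 2 there is a finitely generated $A$-module whose generic fibre is simple, of reduced rank $p^\nu$.

An $A$-module which is projective over $R$ is projective over $A$. Since $R$ is regular, our module therefore has a finite resolution by finitely generated projective $A$-modules. Summing the even and the odd terms gives projective modules $P$ and $P'$ whose reduced ranks $k$ and $k'$ satisfy $k-k'=p^\nu$.

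The fibres of the vector bundle $\operatorname{Hom}_A(P',P)$ are spaces of $k\times k'$ matrices. The non-injective matrices have codimension $p^\nu+1>n$. Take a finite-dimensional space of sections which generates the bundle. A dimension count shows that a general member is injective at every point.

Its cokernel $P''$ is projective of reduced rank $p^\nu$. The algebra $\operatorname{End}_A(P'')^{\rm op}$ has the required degree and class. ∎

**4.6.** We record three consequences. In the first two, $G$ is as in 4.4.

**Corollary 1.** *Write $\beta=\sum_{i=1}^nb_i\,dx_i$ in linear coordinates. Then $\operatorname{Mat}_{p^{n-\nu}}(\mathcal D)$ is the $K(x_1,\dots,x_n)$-algebra with generators $u_i,v_i$ and relations*
$$[u_i,u_j]=[v_i,v_j]=0,\qquad[v_i,u_j]=\delta_{ij},\qquad u_i^p=x_i,\qquad v_i^p=b_i.$$

*Proof.* Both algebras are central simple of degree $p^n$, and they have the same class. ∎

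The polynomials $b_i$ can be computed from the structure constants of $\mathfrak g$ by (2).

**Corollary 2.** *For every $c\in K^\times$, the class $[c\beta]$ has index $p^\nu$, and its division algebra is isomorphic to $\mathcal D$ as a $K$-algebra. In particular, this applies to the classes of $\mathcal D^{\otimes i}$ for $0<i<p$.*

*Proof.* Dilation by $c^{1/p}$ is a $K$-automorphism of $\mathcal Q$ which takes $\beta$ to $c\beta$. ∎

Under (H) the class $[\mathcal D]$ lies in $\operatorname{Br}(K[\mathfrak g])$, so it can be pulled back along any linear map into $\mathfrak g$.

**Corollary 3.** *Assume (H).*

1. *The restriction of $[\mathcal D]$ to a linear subspace of $\mathfrak g$ is trivial if and only if $\omega$ restricts to zero there. In particular, it is trivial on every Borel subalgebra.*
2. *Let $G_1$ also satisfy (H), with Lie algebra $\mathfrak g_1$. Let $\varphi\colon G_1\to G$ be a homomorphism such that $(d\varphi\,u,d\varphi\,v)=m\,(u,v)$ for some $m\in\mathbb F_p$. Then*
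$$(d\varphi)^*[\mathcal D(\mathfrak g)]=m\,[\mathcal D(\mathfrak g_1)].$$

*Proof.* Apply Theorem 1 and Lemma 2. For part 1, note that $(\mathfrak b,[\mathfrak b,\mathfrak b])=0$. For part 2, note that $d\varphi$ pulls $\omega$ back to $m$ times the corresponding form on $\mathfrak g_1$. ∎

**Remarks.** 1. For $\mathfrak{gl}_m$ with the trace form,
$$\omega_x(u,v)=\sum_{i=0}^{p-2}(i+1)\operatorname{tr}(u\,x^{p-2-i}\,v\,x^i).$$
For $p=3$ and any $G$ satisfying (H), we have $\omega_x(u,v)=-(x,[u,v])$. In that case $\mathcal D$ is determined directly by the Cartan $3$-form.

2. Here is a direct check for $\mathfrak{sl}_2$ with $p=3$. Write $x=\begin{pmatrix}a&b\\c&-a\end{pmatrix}$ and use the trace form. One may take $\beta=ac\,db-ab\,dc$.

We have $\Phi(x)=\sigma x$ with $\sigma=a^2+bc-1$. The algebra $\mathcal D$ is cyclic, generated by $e$ and $h/2$, and its class is $[\sigma a\,d\log(\sigma c)]$. Now
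$$\sigma a\,d\log(\sigma c)-\beta=(a^3-a)\,d\log c+2a^2\,da,$$
and both terms on the right have trivial class by (1).
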